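\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{$K$-Theory and Universality of Hypergraph $C^\ast$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Ha}{\mathrm{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sz}{\mathsf{z}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\coker}{coker}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}}

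\begin{document}

\begin{abstract}
We determine which $K$-theory the $C^\ast$-algebra of a finite hypergraph can have. Its $K$-groups consist of the cokernel and kernel of an explicit integer matrix and of two defect groups, which vanish for graphs. We show that the defect groups range over exactly the pairs of recursively presented abelian groups, and that no algorithm computes them from the hypergraph. This settles the $K$-theory problem of Sch\"afer and Weber. The reason is a universality theorem: up to finitely many summands $\C$, every $C^\ast$-algebra with a recursive presentation over $\Q$ is $E$-equivalent to the algebra of a finite undirected hypergraph. Moreover, every finitely presented $C^\ast$-algebra is an ideal in such an algebra, up to suspension and matrix amplification. It follows that hypergraph $C^\ast$-algebras need not satisfy the universal coefficient theorem.
\end{abstract}

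\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $K$-groups of the $C^\ast$-algebra of a finite directed graph are the cokernel and the kernel of one integer matrix \cite{Rae}. Much of the structure theory of these algebras starts from this formula, including their classification by Eilers, Restorff, Ruiz and S{\o}rensen \cite{ERRS}.

Trieb, Weber and Zenner \cite{TWZ} extended the construction to hypergraphs, whose edges have sets of vertices as source and range. Sch\"afer and Weber \cite{SW} studied nuclearity of the resulting algebras and reduced that question to undirected hypergraphs. The algebra of an undirected hypergraph is generated by two finite partitions of unity, and the only further relations make certain projections of the first orthogonal to certain projections of the second. Sch\"afer calls these \emph{bipartite graph $C^\ast$-algebras}. He proved that they are determined by their irreducible representations of dimension at most two \cite{Sch1}, and he described the algebras of hypercubes by matrix-valued functions on a simplex \cite{Sch2}.

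For the related class of separated graphs, Ara and Goodearl \cite{AG} found a matrix formula for the $K$-theory. For hypergraphs the computation was posed as a problem in \cite[Problem 8.3]{SW} and, to our knowledge, has remained open. This article answers the following question:
\begin{center}
\textit{Which $K$-groups can $C^\ast(\Ha\Gamma)$ have, and can they be computed from $\Ha\Gamma$?}
\end{center}
There is a matrix formula, but it holds only up to two defect groups. These depend on the sources of the edges alone, and they can be any two recursively presented abelian groups. So, up to a finitely generated free summand of $K_0$, the only restriction on the $K$-theory is the one which holds for every finitely presented $C^\ast$-algebra. In fact, the same is true for the whole $E$-theory class, and undirected hypergraphs suffice.

The main difficulty is that two partitions of unity leave little room for imposing relations. We gain room from the hypercube. There, the unitary which links the two partitions splits into anticommuting parts, whose squares are coordinates on a simplex. Over the interior of the simplex, these parts identify all vertices of the cube. If we split each vertex into several, we therefore obtain many partitions of unity on one Hilbert space, with relations between neighbours. We lay out a presentation of a given algebra $A$ in the cube so that all its cycles use all directions of one facet. This facet then sees $A$, while the other proper faces see only forests, whose contribution can be computed. A contradiction placed across the facet empties the top cell and cancels the unwanted terms.

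We use several ideas from elsewhere. The anticommuting structure on the undivided cube underlies \cite{Sch2}. Colimits of finite-dimensional commutative algebras were studied by Fritz \cite{Fri}, and algebras of Boolean constraint systems by Paddock and Slofstra \cite{PS}. Section \ref{bool_sec} adapts the magic square \cite{Mer}, Slofstra's encoding of conjugation \cite{Slo} and linear combinations of unitaries \cite{CW}. The description of the defect groups is an analogue of the work of Baumslag, Dyer and Miller on the homology of finitely presented groups \cite{BDM}, and like theirs it rests on Higman's embedding theorem \cite{Hig}. Eagle, Goldbring, McNicholl and Miller proved the upper bound on the complexity of $K$-groups which we need \cite{EGMM1}. They also constructed computably presented $C^\ast$-algebras with non-computable $K$-theory \cite{EGMM2}. That class of algebras is far larger than the one considered here.

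\textbf{Section \ref{main_sec}} states the results. In \textbf{Section \ref{amal_sec}} we recall two theorems on amalgamated free products and derive the matrix formula. \textbf{Section \ref{bool_sec}} turns a finite presentation into a diagram of finite sets, and \textbf{Section \ref{cube_sec}} places this diagram in a hypercube. \textbf{Section \ref{alg_sec}}, the central part of the article, analyses the resulting $C^\ast$-algebra. In \textbf{Section \ref{rec_sec}} we pass to recursive presentations and find the range of the defect groups. \textbf{Section \ref{exa_sec}} contains examples, and \textbf{Section \ref{pro_sec}} lists open problems.

\section{Main Definitions and Main Results}
\label{main_sec}

\subsection{Notation}

Graphs and hypergraphs are finite, and $C^\ast$-algebras are separable. A \emph{symmetry} is a self-adjoint unitary. A \emph{polynomial} is a noncommutative $\ast$-polynomial with rational coefficients, possibly with a constant term. We write $E_{ij}$ for matrix units, $SA$ for the suspension of $A$, and $A_1 *_D A_2$ for the full amalgamated free product. The phrase ``one can construct'' always refers to an algorithm.

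We denote the $E$-theory groups by $\EE(A,B)$, see \cite{Bla, GHT}. An $E$-equivalence induces isomorphisms in $K$-theory, and every $KK$-equivalence is an $E$-equivalence. Since $E$-theory is additive, a $\ast$-homomorphism $A \to B$ and $k$ projections in $B$ define a morphism $A \oplus \C^k \to B$ in $E$-theory. No orthogonality is needed for this.

\subsection{Main Definitions}

We follow the conventions of \cite{SW}, which allow empty ranges.

\begin{definition}[hypergraph $C^\ast$-algebra]
A hypergraph $\Ha\Gamma$ consists of finite sets $E^0$ and $E^1$ and, for each $e \in E^1$, subsets $s(e), r(e) \subset E^0$ with $s(e) \neq \emptyset$. It is \emph{undirected} if all $r(e)$ are empty. The algebra $C^\ast(\Ha\Gamma)$ is universal for mutually orthogonal projections $p_v$, $v \in E^0$, and partial isometries $s_e$, $e \in E^1$, with mutually orthogonal ranges, such that
\begin{itemize}
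\item $s_e^\ast s_e = \sum_{v \in r(e)} p_v$ if $r(e) \neq \emptyset$, and $s_e$ is a projection otherwise,
\item $s_e s_e^\ast \leq \sum_{v \in s(e)} p_v$,
\item $p_v \leq \sum_{e : v \in s(e)} s_e s_e^\ast$ unless $v$ is a sink, i.e.\ lies in no source.
\end{itemize}
\end{definition}

\begin{definition}[bipartite graph $C^\ast$-algebra]
Let $G$ be a bipartite graph on $U \sqcup V$ without isolated vertices. Then $C^\ast(G)$ is the universal unital $C^\ast$-algebra generated by two partitions of unity $(p_u)_{u \in U}$ and $(p_v)_{v \in V}$ with $p_u p_v = 0$ whenever $u$ and $v$ are not adjacent.
\end{definition}

This is the algebra of the undirected hypergraph with $E^0 = U$ and $E^1 = V$ in which $s(v)$ is the set of neighbours of $v$, see \cite{Sch1}.

\begin{definition}[presentations]
A $C^\ast$-algebra is
\begin{enumerate}
\item \emph{finitely presented} if it is the universal unital $C^\ast$-algebra generated by finitely many partial isometries subject to finitely many polynomial equations,
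\item \emph{recursively presented} if it is the universal unital $C^\ast$-algebra generated by contractions $x_0, x_1, \dots$ subject to a recursively enumerable set of relations $\|f(x)\| \leq r$, where $f$ is a polynomial and $r \in \Q_{\geq 0}$.
\end{enumerate}
An abelian group is \emph{recursively presented} if it is the quotient of $\bigoplus_\N \Z$ by a recursively enumerable subgroup.
\end{definition}

Hypergraph $C^\ast$-algebras are finitely presented. So are the Cuntz algebra $\OO_2$, the algebras of quantum permutation groups, and the full $C^\ast$-algebras of finitely presented groups.

\begin{definition}[matrix and defect groups]
Let $\Ha\Gamma$ be a hypergraph. Consider the equivalence relation on $E^1$ generated by $s(e) \cap s(f) \neq \emptyset$. Its classes are called \emph{blocks} and form a set $\Pi$. For $\pi \in \Pi$ put $s(\pi) = \bigcup_{e \in \pi} s(e)$. Let $E^1_\emptyset$ be the set of edges with empty range, and define
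\[
\partial : \Z^\Pi \to \Z^{E^0} \oplus \Z^{E^1_\emptyset}, \qquad
\partial(\pi) = \sum_{v \in s(\pi)} v - \sum_{e \in \pi} \sum_{v \in r(e)} v - \sum_{e \in \pi \cap E^1_\emptyset} e .
\]
Let $\Ha\Gamma^\circ$ arise from $\Ha\Gamma$ by making all ranges empty. The \emph{defect groups} of $\Ha\Gamma$ are
\[
\Def_0(\Ha\Gamma) = K_0(C^\ast(\Ha\Gamma^\circ)) / \langle [p_v], [s_e] : v \in E^0, e \in E^1 \rangle, \qquad
\Def_1(\Ha\Gamma) = K_1(C^\ast(\Ha\Gamma^\circ)).
\]
\end{definition}

\subsection{Main Results}

The first two theorems show that undirected hypergraphs are universal.

\begin{thm} \label{main_ideal}
For every finitely presented $C^\ast$-algebra $A$ one can construct a bipartite graph $G$, say with $N$ vertices, such that $C^\ast(G)$ has an ideal
\[
J \cong C_0(\R^{2k}) \otimes M_d(A)
\]
for some $k, d \geq 1$. The inclusion of $J$ and all but one of the projections $p_x$ define an $E$-equivalence $J \oplus \C^{N-1} \to C^\ast(G)$.
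\end{thm}

\begin{thm} \label{main_E}
For every recursively presented $C^\ast$-algebra $B$ one can construct a bipartite graph $G$, say with $N$ vertices, for which there is an $E$-equivalence
\[
B \oplus \C^{N-1} \to C^\ast(G).
\]
On $\C^{N-1}$ it is given by all but one of the projections $p_x$.
\end{thm}

Thus, up to finitely many summands $\C$, hypergraph $C^\ast$-algebras and recursively presented $C^\ast$-algebras have the same $E$-theory classes. The next theorem answers the question from the introduction.

\begin{thm} \label{main_K}
\begin{enumerate}
\item For every hypergraph $\Ha\Gamma$ we have
\[
K_0(C^\ast(\Ha\Gamma)) \cong \coker \partial \oplus \Def_0(\Ha\Gamma), \qquad
K_1(C^\ast(\Ha\Gamma)) \cong \ker \partial \oplus \Def_1(\Ha\Gamma).
\]
\item Two abelian groups $\GG_0, \GG_1$ are the defect groups of some hypergraph if, and only if, both are recursively presented. In that case one can construct an undirected hypergraph with these defect groups from the presentations.
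\end{enumerate}
In particular, $(\GG_0 \oplus \Z^k, \GG_1)$ is the $K$-theory of a hypergraph $C^\ast$-algebra for some $k$ if, and only if, $\GG_0$ and $\GG_1$ are recursively presented.
\end{thm}

\begin{corollary} \label{main_cor}
\begin{enumerate}
\item No algorithm decides, for a bipartite graph $G$, whether $K_1(C^\ast(G)) = 0$. This problem is $\Pi^0_2$-hard.
\item There is a $G$ such that $C^\ast(G)$ has no faithful tracial state. In particular, it is not residually finite-dimensional.
\item There is a $G$ such that $C^\ast(G)$ is not $KK$-equivalent to any nuclear $C^\ast$-algebra. In particular, it does not satisfy the universal coefficient theorem.
\end{enumerate}
\end{corollary}

Theorem \ref{main_K}(1) is a direct application of known exact sequences and is proved in Section \ref{amal_sec}. Theorem \ref{main_ideal} is proved in Section \ref{alg_sec}, the remaining parts of the theorems in Section \ref{rec_sec}, and the corollary in Section \ref{exa_sec}.

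\section{Amalgamated Free Products}
\label{amal_sec}

\subsection{Exact Sequences}

Let $D$ be a common unital subalgebra of two unital $C^\ast$-algebras $A_1, A_2$, with inclusions $i_1, i_2$, and let $A = A_1 *_D A_2$. The canonical maps $j_l : A_l \to A$ are well known to be injective. We use the following two results.

\begin{thm} \label{amal_thm}
\begin{enumerate}
\item \textup{(Thomsen \cite{Tho}; see also \cite{Ued})} If $D$ is nuclear, then for every $Y$ the sequence
\[
\EE(Y,D) \xrightarrow{(i_{1\ast}, i_{2\ast})} \EE(Y,A_1) \oplus \EE(Y,A_2) \xrightarrow{j_{1\ast} - j_{2\ast}} \EE(Y,A)
\]
and the same sequence for $SY$ form a cyclic six-term exact sequence.
\item \textup{(Fima--Germain \cite[Theorem 4.1]{FG})} If there are conditional expectations $A_l \to D$ for $l = 1,2$, then $SA$ is $KK$-equivalent to the mapping cone of $(i_1,i_2) : D \to A_1 \oplus A_2$.
\end{enumerate}
\end{thm}

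\begin{lemma} \label{amal_adjoin}
Let $D$ be nuclear, and assume that $i_2$ and certain projections of $A_2$ define an $E$-equivalence $D \oplus \C^k \to A_2$. Then $j_1$ and the same projections define an $E$-equivalence $A_1 \oplus \C^k \to A$.
\end{lemma}

\begin{proof}
For every $Y$, the map $i_{2\ast}$ is injective with complement $\EE(Y,\C^k)$. So the six-term sequence breaks into short exact sequences, and $\EE(Y,A_1) \oplus \EE(Y,\C^k) \to \EE(Y,A)$ is bijective. Now apply the Yoneda lemma.
\end{proof}

\begin{lemma} \label{amal_suspend}
Let $B \subset C$ be a unital inclusion with a conditional expectation. Then $(C \otimes \OO_2) *_B (C \otimes \OO_2)$ is $KK$-equivalent to $SB$.
\end{lemma}

\begin{proof}
A state on $\OO_2$ yields a conditional expectation $C \otimes \OO_2 \to B$. As $C \otimes \OO_2$ is $KK$-contractible, the mapping cone in Theorem \ref{amal_thm}(2) is $KK$-equivalent to $B$. The claim follows from Bott periodicity.
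\end{proof}

\subsection{Proof of Theorem \ref{main_K}(1)}

\begin{proof}
\step{1} Put $B = C^\ast(\Ha\Gamma^\circ)$ and write $q_e$ for its edge projections. The relations give $\sum_{e \in \pi} q_e = \sum_{v \in s(\pi)} p_v$ for each block $\pi$. Hence $B$ is the direct sum of one copy of $\C$ for each sink and of the algebras $C^\ast(G_\pi)$, where $G_\pi$ is the connected incidence graph between $s(\pi)$ and $\pi$.

Each edge $\{v,e\}$ of $G_\pi$ defines a character which sends $p_v$ and $q_e$ to $1$ and the other generators to $0$. Choose a spanning tree of $G_\pi$. The characters of its edges send $\sum m_v [p_v] + \sum m_e [q_e]$ to the family $(m_v + m_e)_{\{v,e\}}$. As a map on $\Z^{s(\pi) \sqcup \pi}$ this is surjective, and its kernel is generated by $\sum v - \sum e$. It follows that
\[
K_0(B) \cong L \oplus \Def_0(\Ha\Gamma), \qquad
L = \Z^{E^0 \sqcup E^1} \Big/ \Big\langle \sum_{v \in s(\pi)} v - \sum_{e \in \pi} e : \pi \in \Pi \Big\rangle .
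\]

\step{2} Let $e_1, \dots, e_k$ be the edges with nonempty range and put $p_l = \sum_{v \in r(e_l)} p_v$. The algebra $C^\ast(\Ha\Gamma)$ arises from $B$ by freely adjoining partial isometries from $p_l$ to $q_{e_l}$. As in \cite{Ued}, we write this as an amalgam. In $M_{k+2}(B)$, with indices $0, \dots, k+1$, the projections $q_{e_l} \otimes E_{00}$ and $p_l \otimes E_{ll}$ and the unit generate a copy $D$ of $\C^{2k+1}$. Embed $D$ as the diagonal of $D' = M_2^{\oplus k} \oplus \C$, with the $l$-th pair of projections in the $l$-th summand. Then
\[
M_{k+2}(B) *_D D' \cong M_{k+2}(C^\ast(\Ha\Gamma)),
\]
where the off-diagonal matrix unit of the $l$-th summand corresponds to $s_{e_l} \otimes E_{0l}$. The map $K_0(D) \to K_0(D')$ is surjective with kernel $\Z^k$. So Theorem \ref{amal_thm}(1) gives an exact sequence
\[
0 \to K_1(B) \to K_1(C^\ast(\Ha\Gamma)) \to \Z^k \to K_0(B) \to K_0(C^\ast(\Ha\Gamma)) \to 0,
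\]
whose middle map sends the $l$-th generator to $[q_{e_l}] - [p_l] \in L$. Eliminating the generators $e_l$ from the presentation of $L$ shows that $\Z^k \to L$ has the same kernel and cokernel as $\partial$. The kernel is free, so the extension for $K_1$ splits.
\end{proof}

\section{Boolean Presentations and Diagrams}
\label{bool_sec}

In this section, a finite presentation is converted into a diagram of finite sets, at the cost of passing to a matrix algebra.

\subsection{Boolean Presentations}

\begin{lemma} \label{bool_sym}
Let $A$ be presented by finitely many partial isometries and a finite, respectively recursively enumerable, set of polynomial equations. Then $M_2(A)$ is presented by symmetries $a_0, \dots, a_k$, the equation $a_0 = -1$, and a finite, respectively recursively enumerable, set of equations $f = 0$, where each $f$ is a sum of words in the $a_i$.

For every sufficiently large $r$ we may write $f$ as a sum of $4^r$ words, at least half of which cancel in pairs $1 + a_0$. The generators of $A \subset M_2(A)$ are polynomials in the $a_i$.
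\end{lemma}

\begin{proof}
As generators take $E_{12} + E_{21}$, $E_{11} - E_{22}$ and, for each generator $s$ of $A$, the symmetry
\[
\begin{pmatrix} 1 - s s^\ast & s \\ s^\ast & 1 - s^\ast s \end{pmatrix}.
\]
Require the first two to anticommute. Then the matrix units, and the entries of the other generators, are polynomials in these symmetries. So the displayed form and the relations of $A$ can be imposed by polynomial equations. Clear denominators and use $a_0 = -1$ for the signs. Finally, double $f$ and add copies of $1 + a_0$.
\end{proof}

\begin{definition}[Boolean presentation]
A \emph{Boolean relation} for symmetries $a_1, \dots, a_l$, $l \geq 1$, says that they commute and that their joint spectrum lies in a given subset of $\{\pm 1\}^l$. A \emph{Boolean presentation} has finitely many symmetries as generators and finitely many Boolean relations.
\end{definition}

\begin{proposition} \label{bool_prop}
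For every finitely presented $A$ one can construct a Boolean presentation of $M_d(A)$ for some $d$.
\end{proposition}

\begin{proof}
At first we also allow \emph{conjugation relations} $aba = c$ between generators. There are two ways to add a generator without changing the algebra. A symmetry which is a function of commuting generators can be added by a Boolean relation, and a conjugate $aba$ by a conjugation relation.

\step{1} Present $A' = M_2(A)$ as in Lemma \ref{bool_sym}, with the same $r$ for all equations. Take generators $a_i$ and $\sx_l, \sz_l$ for $1 \leq l \leq 2r$. Impose $a_0 = -1$ and $\sx_l \sz_l \sx_l = -\sz_l$. Let all other pairs of generators commute, except for the pairs $a_i, a_j$. The $\sx_l, \sz_l$ generate a copy of $M_{4^r}$ which commutes with the $a_i$.

Let $e_\mu$ be the $4^r$ minimal projections in the algebra generated by the $\sz_l$, and let $q = \prod_l (1 + \sx_l)/2$. Add the symmetries $1 - e_\mu + e_\mu a_i$ and $1 - 2q$ as generators. For an equation $f = \sum_\mu w_\mu = 0$ with words $w_\mu$, the unitary $W = \sum_\mu e_\mu w_\mu$ is a product of generators. So we can add $W(1-2q)W^\ast$ by a chain of conjugation relations. Since $q W q = 4^{-r} q f$, the equation $f = 0$ is equivalent to $q \perp W q W^\ast$, and this is a Boolean relation. Thus $A'' = M_{4^r}(A')$ has a presentation by Boolean and conjugation relations.

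\step{2} Recall the magic square \cite{Mer}. It is a $3 \times 3$ array of symmetries in which the entries of each row and of each column commute. Their product is $1$, except in the last column, where it is $-1$. Let $a, b$ and $c, d$ be the first two entries of the first and the second row. The relations determine the other entries and reduce to
\[
ad = -da, \qquad bc = -cb, \qquad [a,b] = [a,c] = [d,b] = [d,c] = 0 .
\]
So this is a Boolean presentation of $M_4$ with two anticommuting generators, which we call $\sx$ and $\sz$.

Join it to the presentation of $A''$, and let the two sets of generators commute. This presents $M_4(A'')$, and it remains to replace each conjugation relation $aba = c$. Put $e = (1+\sz)/2$. Without using that relation, we can add the generators $\sx a$, $1 - e + eb$ and $e + (1-e)c$. The last two commute, so we can also add their product $u = eb + (1-e)c$. Now
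\[
(\sx a) \, u \, (\sx a) = e \, aca + (1-e) \, aba .
\]
Hence $aba = c$ is equivalent to the Boolean relation that $\sx a$ and $u$ commute.
\end{proof}

\subsection{Diagrams}

\begin{definition}[diagram]
Let $\Lambda$ be a graph, possibly with loops and multiple edges. A \emph{diagram} on $\Lambda$ consists of finite nonempty sets $X_\xi$ and $X_e$ for the vertices and edges, and of a surjection $X_\xi \to X_e$ for each of the two ends $\xi$ of $e$. An edge is \emph{plain} if both surjections are identity maps.

Put $C_\xi = \C^{X_\xi}$ and $C_e = \C^{X_e}$, so that each end of $e$ gives a unital inclusion $C_e \subset C_\xi$. Let $A(\Lambda)$ be the universal unital $C^\ast$-algebra generated by unital images of the $C_\xi$ in which the two images of each $C_e$ are identified. Let $L(\Lambda)$ be the two-term complex
\[
L_1(\Lambda) = \bigoplus_e \Z^{X_e} / \Z 1 \longrightarrow \bigoplus_\xi \Z^{X_\xi} / \Z 1 = L_0(\Lambda),
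\]
whose differential is the difference of the two inclusions, for some orientation of the edges.
\end{definition}

\begin{lemma} \label{diag_forest}
If $\Lambda$ is a forest, then $A(\Lambda)$ is $E$-equivalent to $\C^k$ for some $k \geq 1$, the class $[1]$ has infinite order, and the sequence
\[
0 \to L_1(\Lambda) \to L_0(\Lambda) \to K_0(A(\Lambda)) / \Z[1] \to 0
\]
is exact.
\end{lemma}

\begin{proof}
Start from the empty forest, whose algebra is $\C$. Add the vertices one at a time, so that each new vertex $\xi$ is joined to the earlier ones by at most one edge $e$. This replaces the algebra $A$ by $A *_{C_e} C_\xi$, where $C_e = \C$ if there is no such edge. By induction all vertex algebras embed into $A$, and hence so does $C_e$. Omit one point from each fibre of $X_\xi \to X_e$. The remaining minimal projections of $C_\xi$ define an $E$-equivalence $C_e \oplus \C^l \to C_\xi$. All claims now follow by induction from Lemma \ref{amal_adjoin}.
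\end{proof}

The next lemma supplies a contradiction which is invisible to the complex $L$.

\begin{lemma} \label{diag_pair}
Let $A$ have a Boolean presentation. One can construct a diagram on a graph $\Lambda$ with a vertex $o'$ which lies on exactly two edges, neither of them a loop, such that the following holds. If $\Lambda_0$ is obtained by deleting $o'$ and these edges, then $A(\Lambda_0) = A$, $A(\Lambda) = 0$, and $L(\Lambda_0) \to L(\Lambda)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
An edge with a two-point set can identify any projection $\neq 0, 1$ of one vertex algebra with any such projection of another. Start with a vertex $o$ with three minimal projections $z_1, z_2, z_3$, and a loop which identifies $z_2$ with $z_3$. This forces $z_2 = z_3 = 0$ and $z_1 = 1$.

Add a vertex with the set $\{\pm 1\}$ for each generator. For each Boolean relation in $l$ generators add a vertex with the set $\{\pm 1\}^l$. Identify its coordinates with these generators, and identify each of its forbidden minimal projections with $z_2$. This is $\Lambda_0$, and $A(\Lambda_0) = A$.

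Let $o'$ have three minimal projections $y_1, y_2, y_3$, and let two edges identify $y_1$ and $y_2$ with $z_1$. In $A(\Lambda)$ we get $1 = y_1 y_2 = 0$. The quotient $L(\Lambda)/L(\Lambda_0)$ is the complex $\Z^2 \to \Z^3/\Z 1$ with image generated by $y_1$ and $y_2$, so it is acyclic.
\end{proof}

\section{Diagrams in a Hypercube}
\label{cube_sec}

Let $I = \{0, 1, \dots, n\}$, and let $Q$ be the hypercube graph on $(\Z/2)^I$, with unit vectors $\varepsilon_i$. The edge $\{\xi, \xi + \varepsilon_i\}$ has \emph{direction} $i$. For a face $\sigma$ of $Q$, let $I(\sigma)$ be the set of directions of its edges. We write $Q^-$ and $Q^+$ for the two facets on which the $0$-th coordinate is $0$ and $1$, respectively.

\begin{proposition} \label{cube_prop}
Let $A$ have a Boolean presentation. One can construct an odd $n \geq 3$, an induced subgraph $\Theta \subset Q$ with a diagram, and a set of edges of $Q$, called \emph{tethers}, each of which joins $\Theta$ to its complement, such that the following holds.
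\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $A(\Theta \cap Q^-) = A$ and $A(\Theta) = 0$, and $L(\Theta \cap Q^-) \to L(\Theta)$ is a quasi-isomorphism.
\item $\Theta \cap \sigma$ is a forest for every face $\sigma \neq Q, Q^-$.
\item At each vertex of $\Theta$, all but at most one of the $n+1$ edges of $Q$ are tethers or plain edges of $\Theta$.
\item A vertex $\eta \notin \Theta$ lies on at most two tethers. If it lies on two tethers $\{\xi,\eta\}$ and $\{\xi',\eta\}$, and $\zeta$ is the fourth vertex of the square through $\xi, \eta, \xi'$, then $\{\xi,\zeta\}$ and $\{\zeta,\xi'\}$ are plain edges of $\Theta$.
\item No tether joins $\Theta \cap Q^+$ to $Q^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Lambda_0 \subset \Lambda$ from Lemma \ref{diag_pair}.

\step{1} We embed a subdivision of $\Lambda$ into a cube so that the path of every edge of $\Lambda$ uses all directions. Insert two new vertices into each edge. This gives a simple graph, say with $v$ vertices and $k$ edges. Choose an odd $m \geq v + 22k$. Map the $v$ vertices injectively to $\{0,1\}^m$ so that the two new vertices on each edge become antipodal. For each of the $2k$ ends of edges choose a neighbour of the corresponding image point. Since $m \geq v + 2k$, these neighbours can be chosen distinct and outside the image.

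The $m$-cube is $m$-connected, so it remains $22k$-connected after the $v$ image points are removed. By a theorem of Bollob\'as and Thomason \cite{BT}, in a $22k$-connected graph any $k$ disjoint pairs of vertices can be joined by $k$ disjoint paths. This yields the embedding. A path through two antipodal points uses all directions.

\step{2} Put $n = 3m$. Code $0,1,2,3$ by $000, 100, 110, 111$. This embeds the grid $\{0,1,2,3\}^m$ with the $\ell^1$-metric isometrically into $\{0,1\}^n$. Multiply the embedded graph by $3$ and fill in the two inner points of each edge. We obtain a subdivision $\bar\Theta$ of $\Lambda$ in which the path of every edge of $\Lambda$ uses all $n$ directions. It has the following property.
\begin{enumerate}
\item[($\ast$)] Two of its vertices at distance $d \leq 2$ in the cube are joined by a path of length $d$ inside it.
\end{enumerate}
Indeed, a vertex of $\bar\Theta$ has at most one grid coordinate in $\{1,2\}$, and if it has one, then it is an inner point of a stretched edge. Suppose that $x, y \in \bar\Theta$ differ in only one coordinate, by $1$ or $2$. Then one of them is an inner point of a stretched edge in that coordinate, and this edge contains the other. Suppose that they differ by $1$ in two coordinates. Then $x$ is an inner point for one of these coordinates and $y$ for the other, and their two edges have a common end adjacent to both.

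\step{3} Identify $\{0,1\}^n$ with $Q^-$. On the path of each edge of $\Lambda_0$ choose a middle edge, and call it a \emph{junction}. On the paths of the two edges at $o'$ choose middle vertices. Move the path between these two vertices through $o'$ to $Q^+$, and reconnect it by two edges of direction $0$. These are junctions as well. Let $\Theta$ be the resulting subdivision of $\Lambda$.

All paths have length at least $n \geq 66$, so distinct junctions have distance greater than $10$ in $\Theta$. Property ($\ast$) persists. To see this, join the projections of the two vertices by a path in $\bar\Theta$ as in ($\ast$) and lift it. The lift has at most one edge of direction $0$, so it is a geodesic in $Q$. In particular, $\Theta$ is an induced subgraph.

Without the junctions, $\Theta$ falls into trees, one for each vertex $c$ of $\Lambda$. Give all vertices and edges of this tree the set $X_c$, so that its edges are plain. Give each junction the set and the two maps of the corresponding edge of $\Lambda$. Contracting the trees turns $\Theta \cap Q^- \subset \Theta$ into $\Lambda_0 \subset \Lambda$. It does not change the algebras, and it induces quasi-isomorphisms of the complexes. This proves (P1).

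Every cycle of $\Theta$ uses all the directions $1, \dots, n$. So it can only lie in the faces $Q$, $Q^-$ and $Q^+$. As $\Theta \cap Q^+$ is a path, (P2) follows.

\step{4} If $\xi \in \Theta$ is an end of a junction, or is adjacent in $\Theta$ to such an end, call the direction of this junction \emph{exceptional} at $\xi$. Also call $0$ exceptional at every vertex of $\Theta \cap Q^+$. Then each vertex has at most one exceptional direction. Let the tethers be all edges from a vertex $\xi \in \Theta$ to the complement of $\Theta$ whose direction is not exceptional at $\xi$. Properties (P3) and (P5) are immediate.

Let $\{\xi,\eta\}$ and $\{\xi',\eta\}$ be two tethers at $\eta \notin \Theta$. By ($\ast$), the fourth vertex $\zeta$ lies in $\Theta$. If $\{\xi,\zeta\}$ were a junction, its direction would be exceptional at $\xi'$. But this is the direction of the tether $\{\xi',\eta\}$. So $\{\xi,\zeta\}$ is plain, and by symmetry so is $\{\zeta,\xi'\}$. Three tethers at $\eta$ would thus produce a cycle of length six in $\Theta$, which is impossible. This proves (P4).
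\end{proof}

\section{The $C^\ast$-Algebra of a Diagram on the Hypercube}
\label{alg_sec}

Throughout this section we fix $A$, $\Theta$ and the tethers as in Proposition \ref{cube_prop}. For a face $\sigma$ we write $A_\sigma = A(\Theta \cap \sigma)$.

\subsection{The Bipartite Graph}

A diagram on the whole cube $Q$ defines a bipartite graph on $\bigsqcup_\xi X_\xi$. Two points $x \in X_\xi$ and $y \in X_\eta$ are adjacent if $e = \{\xi,\eta\}$ is an edge of $Q$ and $x, y$ have the same image in $X_e$. The two sides are given by the parity $|\xi|$ of $\xi$. We write $p_\xi$ for the unit of $C_\xi$, and $c^\xi$ for the image of $c \in C_e$ in $C_\xi$.

\begin{lemma} \label{alg_generators}
Let $G$ be the bipartite graph of a diagram on $Q$. Then $M_2(C^\ast(G))$ is the universal unital $C^\ast$-algebra generated by a unital image of $\bigoplus_\xi C_\xi$ and self-adjoint elements $F_i$, $i \in I$, such that
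\begin{align*}
\tag{Q1} & F_i F_j = -F_j F_i \text{ for } i \neq j, \qquad \textstyle\sum_i F_i^2 = 1, \\
\tag{Q2} & F_i c^\xi = c^\eta F_i \text{ for every edge } e = \{\xi,\eta\} \text{ of direction } i \text{ and all } c \in C_e .
\end{align*}
\end{lemma}

\begin{proof}
Consider $p_u \otimes E_{11}$, $p_v \otimes E_{22}$ and $F = E_{12} + E_{21}$. They show that $M_2(C^\ast(G))$ is universal for a single partition of unity $(p_x)$, indexed by all vertices of $G$, and a symmetry $F$ with $p_x F p_y = 0$ unless $x$ and $y$ are adjacent. Put $F_i = \sum_\xi p_{\xi + \varepsilon_i} F p_\xi$. The conditions on $p_x F p_y$ say that $F = \sum_i F_i$ and that (Q2) holds. Comparing the blocks $p_\xi F^2 p_\eta$ with those of the unit shows that $F^2 = 1$ is equivalent to (Q1).
\end{proof}

The elements $t_i = F_i^2$ are positive, add up to $1$, and commute with all $F_j$ and all $p_\xi$. If the edge of direction $i$ at $\xi$ is plain, then $t_i$ also commutes with $C_\xi$, by (Q2).

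We extend the diagram on $\Theta$ to $Q$ in two ways.
\begin{itemize}
\item In the \emph{small extension}, all vertices and edges outside $\Theta$ get one-point sets. Let $R$ be the universal algebra for (Q1) and (Q2) for this diagram, with the additional relation that \emph{all $t_i$ are central}.
\item In the \emph{large extension}, a vertex $\eta \notin \Theta$ on a tether $\{\xi,\eta\}$ gets the set $X_\eta = X_\xi$, and the tether is plain. This is consistent by (P4). We call such a vertex $\eta$ a \emph{leaf}. All remaining vertices and edges get one-point sets. Let $G$ be the bipartite graph of this diagram.
\end{itemize}
We first compute $R$ and then compare it with $M_2(C^\ast(G))$.

\subsection{The Algebra $R$}

In this subsection the sets $X_\xi$ refer to the small extension. For $\emptyset \neq S \subset I$ let $B_S$ be the universal unital $C^\ast$-algebra generated by a unital image of $\bigoplus_\xi C_\xi$ and anticommuting symmetries $\gamma_i$, $i \in S$, which satisfy (Q2) in place of the $F_i$. There are canonical maps $B_S \to B_{S'}$ for $S \subset S'$. Let $\Delta$ be the simplex of probability vectors on $I$. Let $\Delta_S$ be the face of those supported in $S$, and $\Delta_S^\circ$ its interior.

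\begin{lemma} \label{alg_model}
We have $B_S \cong \bigoplus_{I(\sigma) = S} M_{2^{|S|}}(A_\sigma)$, and the maps $B_S \to B_{S'}$ induce the canonical maps $K_\ast(A_\sigma) \to K_\ast(A_\tau)$ for $\sigma \subset \tau$. Moreover, $R$ is isomorphic to the algebra $\tilde R$ of all families $(f_S)_{S \neq \emptyset}$ with $f_S \in C(\Delta_S, B_S)$ such that $f_{S'}(t)$ is the image of $f_S(t)$ for all $S \subset S'$ and $t \in \Delta_S$.
\end{lemma}

\begin{proof}
For $I(\sigma) = S$ the projection $p_\sigma = \sum_{\xi \in \sigma} p_\xi$ is central in $B_S$. Fix $\omega \in \sigma$. For $\xi \in \sigma$ choose a product $w_\xi$ of the $\gamma_i$ with $w_\xi p_\omega w_\xi^\ast = p_\xi$. It is unique up to sign. The elements $w_\xi p_\omega w_\eta^\ast$ are matrix units, and each $\gamma_i p_\xi$ is one of them up to sign. So the corner at $p_\omega$ is generated by the algebras $w_\xi^\ast C_\xi w_\xi$, and (Q2) says precisely that the two images of each $C_e$ are identified. This gives the first two claims.

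The $t_i$ make $R$ a $C(\Delta)$-algebra. Its fibre at a point $t$ with support $S$ is $B_S$, via $F_i = \sqrt{t_i}\,\gamma_i$ for $i \in S$ and $F_i = 0$ otherwise. The same formulas define a $C(\Delta)$-linear map $R \to \tilde R$. If a family in $\tilde R$ satisfies $f_S(t) = 0$, then by continuity all its members are small near $t$. So the fibre of $\tilde R$ at $t$ is $B_S$ as well. A $C(\Delta)$-linear $\ast$-homomorphism which is bijective on all fibres is an isomorphism.
\end{proof}

For the diagram with one-point sets, this recovers the description of hypercube $C^\ast$-algebras in \cite{Sch2}.

By (P1) we have $B_I = 0$, and for $S_0 = I \setminus \{0\}$ the summand of $B_{S_0}$ which belongs to $Q^-$ is $M_{2^n}(A)$. Therefore
\[
J = C_0(\Delta_{S_0}^\circ) \otimes M_{2^n}(A) \cong C_0(\R^{n-1}) \otimes M_{2^n}(A)
\]
is an ideal of $R$. Fix a point $x_0 \in X_\xi$ for some $\xi \in \Theta$, and let $N_0 = \sum_\xi |X_\xi|$.

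\begin{proposition} \label{alg_R}
The inclusion of $J$ and the projections $p_x$, $x \neq x_0$, define an $E$-equivalence $J \oplus \C^{N_0 - 1} \to R$.
\end{proposition}

\begin{proof}
Call a face \emph{ordinary} if it differs from $Q$ and $Q^-$.

\step{1} Let $M$ be a functor from the faces of $Q$, ordered by inclusion, to abelian groups. Define a complex $\mathcal{C}(M)$ by $\mathcal{C}^k(M) = \bigoplus_{\dim \sigma = k} M(\sigma)$ for $k \geq 0$. The component of the differential from $\sigma$ to $\tau \supset \sigma$, where $I(\tau) = I(\sigma) \cup \{i\}$, is the map $M(\sigma) \to M(\tau)$ multiplied by $(-1)^{|\{j \in I(\sigma) : j < i\}|}$. The terms for $Q^-$ and $Q$ form a subcomplex. Let $\mathcal{C}'(M)$ be the quotient, which involves only the ordinary faces. We claim that for $M(\sigma) = K_0(A_\sigma)$
\[
\tag{$+$} H^0(\mathcal{C}'(M)) = \Z \cdot \sum_\xi (-1)^{|\xi|} [p_\xi], \qquad H^k(\mathcal{C}'(M)) = 0 \quad \text{for } k > 0 .
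\]

For the constant functor, $\mathcal{C}(\Z)$ is the tensor product of $n+1$ copies of the complex $\Z^2 \to \Z$, $(a,b) \mapsto a+b$. So its cohomology is generated by $\sum_\xi (-1)^{|\xi|} \xi$ in degree $0$. The subcomplex for $Q^-$ and $Q$ is acyclic. Hence $\mathcal{C}'(\Z)$ has the same cohomology.

For a vertex or an edge $\kappa$, let $M_\kappa(\sigma) = \Z$ if $\kappa \subset \sigma$, and $M_\kappa(\sigma) = 0$ otherwise. Then $\mathcal{C}(M_\kappa)$ is again a tensor product. Its factor for any $i \notin I(\kappa)$ is an isomorphism $\Z \to \Z$, so it is acyclic. The functors $\sigma \mapsto L_0(\Theta \cap \sigma)$ and $\sigma \mapsto L_1(\Theta \cap \sigma)$ are direct sums of functors $M_\kappa$. Hence the total complex of $\mathcal{C}(L_1) \to \mathcal{C}(L_0)$ is acyclic. Its subcomplex for $Q^-$ and $Q$ is, up to a shift, the mapping cone of $L(\Theta \cap Q^-) \to L(\Theta)$, which is acyclic by (P1). So the total complex of $\mathcal{C}'(L_1) \to \mathcal{C}'(L_0)$ is acyclic too.

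By (P2) and Lemma \ref{diag_forest}, the map $\mathcal{C}'(L_1) \to \mathcal{C}'(L_0)$ is injective, and its cokernel is $\mathcal{C}'(M)/\mathcal{C}'(\Z)$, where $\Z$ embeds into $M$ by the class of the unit. Thus this cokernel is acyclic, and $(+)$ follows.

\step{2} The quotient $R/J$ is described as in Lemma \ref{alg_model}, with the summand for $Q^-$ removed from $B_{S_0}$. Filter it by the skeleta of $\Delta$. The $p$-th subquotient is the direct sum of the algebras $C_0(\R^p) \otimes M_{2^{p+1}}(A_\sigma)$ over the ordinary faces of dimension $p+1$. For these faces $K_1(A_\sigma) = 0$.

So the first page of the $K$-theory spectral sequence of this filtration has the group $\mathcal{C}'^{\,p+1}(M)$ in filtration degree $p \geq 0$, in total degree $p$ modulo $2$. Its differential is the simplicial coboundary of $\Delta$ with coefficients $K_0(B_S)$, which by Lemma \ref{alg_model} is the differential of $\mathcal{C}'(M)$. By $(+)$, the second page is concentrated in filtration degree $0$. Hence $K_1(R/J) = 0$, and evaluation at the vertices of $\Delta$ is an isomorphism
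\[
K_0(R/J) \cong \ker\big(\mathcal{C}'^{\,1}(M) \to \mathcal{C}'^{\,2}(M)\big) = \mathrm{im}\big(\mathcal{C}'^{\,0}(M) \to \mathcal{C}'^{\,1}(M)\big).
\]
Here $\mathcal{C}'^{\,0}(M) = \Z^{N_0}$ has the basis $([p_x])_x$, and the differential sends $[p_x]$ to the evaluations of the class of $p_x \in R/J$. By $(+)$, the only relation among these classes is $\sum_\xi (-1)^{|\xi|} [p_\xi] = 0$. So the $[p_x]$ with $x \neq x_0$ form a basis of $K_0(R/J)$.

\step{3} Consider the algebras $Y$ for which $\EE(Y, -)$ and $\EE(SY,-)$ turn all $K$-theory isomorphisms into isomorphisms. This class contains $\C$ and is closed under suspensions, extensions and $E$-equivalence. By Lemma \ref{diag_forest} it contains $R/J$. A morphism between two of its members which is bijective on $K$-theory is an $E$-equivalence. Therefore $\C^{N_0-1} \to R/J$ is an $E$-equivalence. It factors through $R$, so it splits the six-term sequences of $0 \to J \to R \to R/J \to 0$. The claim follows.
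\end{proof}

\subsection{The Leaves}

The tethers are there to force the $t_i$ to commute with the algebras $C_\xi$, $\xi \in \Theta$. They need not commute with the algebras at the leaves. We show that this only adds copies of $\C$ in $E$-theory. From now on the sets $X_\xi$ refer to the large extension, and $p_{\xi,a}$ is the projection which belongs to $a \in X_\xi$. Let $N$ be the number of vertices of $G$.

\begin{proposition} \label{alg_leaves}
The algebra $R$ embeds into $M_2(C^\ast(G))$, and $J$ is an ideal of $M_2(C^\ast(G))$. The inclusion of $J$ and the projections $p_x$, $x \neq x_0$, define an $E$-equivalence $J \oplus \C^{N-1} \to M_2(C^\ast(G))$.
\end{proposition}

\begin{proof}
\step{1} Let $\xi \in \Theta$. By (P3), all but at most one of the $t_i \in M_2(C^\ast(G))$ commute with $C_\xi$. Since $\sum_i t_i = 1$, all of them do. Thus the $F_i$, the $p_\xi$ and the $C_\xi$ with $\xi \in \Theta$ satisfy the relations of $R$. By Lemma \ref{alg_generators}, $M_2(C^\ast(G))$ is therefore obtained from $R$ by freely adjoining, for each leaf $\eta$, a partition $(p_{\eta,a})_{a \in X_\eta}$ of $p_\eta$ such that
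\[
\tag{T} F_i p_{\xi,a} = p_{\eta,a} F_i \qquad \text{for every tether } \{\xi,\eta\} \text{ of direction } i \text{ and all } a \in X_\eta .
\]

\step{2} For a leaf $\eta$ and $a \in X_\eta$ define a positive element of $p_\eta R p_\eta$ by
\[
h_{\eta,a} = \sum_{\text{tethers } \{\xi, \eta\}} F_i p_{\xi,a} F_i ,
\]
where $i$ is the direction of the tether. We claim that $h_{\eta,a} h_{\eta,b} = 0$ for $a \neq b$. For two terms from the same tether this follows from $p_{\xi,a} t_i p_{\xi,b} = 0$. For tethers $\{\xi,\eta\}$ and $\{\xi',\eta\}$ of directions $i \neq j$, properties (Q1) and (P4) give
\[
p_{\xi,a} F_i F_j p_{\xi',b} = - p_{\xi,a} F_j F_i p_{\xi',b} = - F_j p_{\zeta,a} p_{\zeta,b} F_i = 0 .
\]

Moreover, (T) is equivalent to
\[
\tag{T$'$} p_{\eta,a} h_{\eta,a} = h_{\eta,a} \qquad \text{for all } \eta \text{ and } a .
\]
Clearly (T) implies (T$'$). Conversely, (T$'$) and $F_i p_{\xi,a} F_i \leq h_{\eta,a}$ give $F_i p_{\xi,a} = p_{\eta,a} F_i p_{\xi,a}$. Hence $p_{\eta,a} F_i p_{\xi,b} = 0$ for $a \neq b$, and summing over $b$ yields (T).

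\step{3} Let $D \subset R$ be the commutative subalgebra generated by $1$, the $p_\eta$ and the $h_{\eta,a}$, where $\eta$ runs over the leaves. For each leaf $\eta$, (P4) provides a direction $j$ in which $\eta$ has no tether. In the fibre $B_{\{j\}}$ of $R$ all $h_{\eta,a}$ vanish, while $p_\eta \neq 0$ by Lemma \ref{diag_forest}. So the origin lies in the joint spectrum of the orthogonal elements $(h_{\eta,a})_a$ in $p_\eta R p_\eta$. Writing $Y_{\eta,a}$ for the spectrum of $h_{\eta,a}$, we obtain
\[
p_\eta D \cong \Big\{ (f_a)_a \in \bigoplus_{a \in X_\eta} C(Y_{\eta,a}) : f_a(0) \text{ is independent of } a \Big\} .
\]
Let $D'$ arise from $D$ by replacing each summand $p_\eta D$ with $\bigoplus_a C(Y_{\eta,a})$, and let $p_{\eta,a}$ be the unit of $C(Y_{\eta,a})$. Then $D \subset D'$. Projections which satisfy (T$'$) automatically commute with $D$, so $D'$ is universal for $D$ and partitions of the $p_\eta$ satisfying (T$'$). It follows that
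\[
M_2(C^\ast(G)) \cong R *_D D' .
\]
In particular, $R$ embeds.

The algebras $D$ and $D'$ have the common ideal $\bigoplus_{\eta,a} C_0(Y_{\eta,a} \setminus \{0\})$. On the quotients, the inclusion is the unital map $\C \to \C^{X_\eta}$ at each leaf and the identity on the remaining summand. Omit one point from each $X_\eta$. By the five lemma, the remaining $p_{\eta,a}$ define an $E$-equivalence $D \oplus \C^{N - N_0} \to D'$. By Lemma \ref{amal_adjoin} and Proposition \ref{alg_R} we obtain an $E$-equivalence $J \oplus \C^{N-1} \to M_2(C^\ast(G))$. Since $p_\eta = \sum_a p_{\eta,a}$, a change of basis in $\Z^{N-1}$ replaces each $p_\eta$ by the omitted projection.

\step{4} It remains to show $p_{\eta,a} J \subset J$ for each leaf $\eta$. If $\eta \in Q^+$, then $p_\eta J = 0$. If $\eta \in Q^-$, then by (P5) it lies on a tether $\{\xi,\eta\}$ of some direction $i \neq 0$. The set $t_i J$ is dense in $J$, and $p_{\eta,a} t_i = F_i p_{\xi,a} F_i$ lies in $R$. This proves the claim.
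\end{proof}

\subsection{Proof of Theorem \ref{main_ideal}}

\begin{proof}
By Proposition \ref{bool_prop}, some matrix algebra $M_{d'}(A)$ has a Boolean presentation. Apply Propositions \ref{cube_prop} and \ref{alg_leaves} to it. The algebra $C^\ast(G)$ is the full corner of $M_2(C^\ast(G))$ given by $\sum_{|\xi| \text{ even}} p_\xi$. The corresponding corner of $J$ is an ideal of $C^\ast(G)$ isomorphic to $C_0(\R^{n-1}) \otimes M_{2^{n-1} d'}(A)$, and $n-1$ is even. The inclusions of these full corners are $E$-equivalences, and the one for $C^\ast(G)$ preserves the classes of the $p_x$.
\end{proof}

\section{Recursive Presentations}
\label{rec_sec}

In this section we deduce Theorem \ref{main_E} and Theorem \ref{main_K}(2) from Theorem \ref{main_ideal}.

\subsection{Two Embeddings}

Say that an algebra is \emph{of finite type} if it is presented by finitely many partial isometries and a recursively enumerable set of polynomial equations. Call a unital inclusion $B \subset C$ of presented algebras \emph{good} if it has a conditional expectation and the generators of $B$ are given by a computable list of polynomials in the generators of $C$. Let $s_1, s_2$ be the generating isometries of $\OO_2$.

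\begin{lemma} \label{rec_first}
For every recursively presented $B$ one can construct a good inclusion $B \subset C$ with $C$ of finite type.
\end{lemma}

\begin{proof}
List the relations as $\|f_j(x)\| \leq r_j$, $j \in \N$, in such a way that $f_{2j}(x) = x_j$ and $r_{2j} = 1$. Let $C$ be generated by a unital copy of $\OO_2$ and a unitary $W$, subject to the equations
\[
f_j(\hat x) = r_j \hat y_j, \qquad \text{where } v_j = s_2^j s_1, \quad \hat y_j = v_{2j}^\ast W v_{2j}, \quad \hat x_j = \hat y_{2j} .
\]
The $\hat y_j$ are contractions, so $x_j \mapsto \hat x_j$ defines a map $B \to C$.

Choose contractions $y_j \in B$ with $f_j(x) = r_j y_j$. Let $\OO_2$ act on the Hilbert $B$-module $\ell^2(\N) \otimes B$ by $s_1 \delta_l = \delta_{2l}$ and $s_2 \delta_l = \delta_{2l+1}$. The isometries $v_j$ decompose this module into a direct sum of copies of itself. Let $W$ act on the copies number $2j$ and $2j+1$ by the unitary
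\[
\begin{pmatrix} y_j & (1 - y_j y_j^\ast)^{1/2} \\ (1 - y_j^\ast y_j)^{1/2} & -y_j^\ast \end{pmatrix}.
\]
This is a representation of $C$ in which $\hat y_j$ acts as $1 \otimes y_j$. Compression to $\delta_0 \otimes 1$ is a unital completely positive left inverse of $B \to C$. So this map is injective and has a conditional expectation.
\end{proof}

The next proof adapts Higman's rope trick.

\begin{lemma} \label{rec_second}
For every $B$ of finite type one can construct a good inclusion $B \subset C$ with $C$ finitely presented.
\end{lemma}

\begin{proof}
After replacing $B$ with $M_2(B)$, we may assume that it is presented by symmetries $a_0, \dots, a_k$ and equations $f_j = 0$ as in Lemma \ref{bool_sym}. Let $P$ be the finitely presented algebra generated by $\OO_2$ and by symmetries $a_0 = -1, a_1, \dots, a_k$ which commute with $\OO_2$.

\step{1} We turn the equations into group relations. For a word $\mu$ in $\{1,2\}$ put $e_\mu = s_\mu s_\mu^\ast$. Identify the span of the $s_\mu s_\nu^\ast$ with $|\mu| = |\nu| = l$ with $M_2^{\otimes l}$. The unitaries of $\OO_2$ which are finite sums of terms $s_\mu s_\nu^\ast$ form Thompson's group $V$, which is finitely generated \cite{CFP}. Let $H \in M_2$ be the unitary Hadamard matrix. Let $\mathcal{U} \subset P$ consist of finitely many generators of $V$, of $H \otimes H$, and of the symmetries $e_1 a_i + e_2$. All these unitaries are given by polynomials.

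For every nonempty word $\mu$ there is $g \in V$ with $g s_1 = s_\mu$. So the group generated by $\mathcal{U}$ contains all $1 - e_\mu + e_\mu a_i$, and in particular all $1 - 2e_\mu$. Since $V$ contains the permutations of the tensor factors, it also contains all $H^{\otimes 2r}$.

Write $f_j = \sum_{|\mu| = 2r} w_\mu$ as a sum of $4^r$ words, where $r \geq 1$ depends on $j$, and let $e = e_{1 \dots 1}$ with $2r$ indices. The unitary
\[
W_j = H^{\otimes 2r} \Big( \sum_{|\mu| = 2r} e_\mu w_\mu \Big) H^{\otimes 2r}
\]
is a computable word in $\mathcal{U}$. It satisfies $e W_j e = 4^{-r} e f_j$, and this element has norm at most $1/2$ because half of the words cancel. Let $\rho_j$ be a word in $\mathcal{U}$ for the group commutator of $1 - 2e$ and $W_j (1-2e) W_j^\ast$.

In any representation of $P$ we have $\rho_j = 1$ if, and only if, $f_j = 0$. Indeed, if $f_j = 0$, then $e \perp W_j e W_j^\ast$. Conversely, if these two projections commute, then $(e W_j e)(e W_j e)^\ast$ is a projection of norm at most $1/4$. So $e f_j = 0$, and hence $f_j = 0$ because $f_j$ commutes with $\OO_2$.

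\step{2} Let $\Phi$ be the group with generators $\bar u$, $u \in \mathcal{U}$, and relators $\rho_j$. By Higman's theorem \cite{Hig}, $\Phi$ embeds into a finitely presented group $\Psi$. This can be done effectively. Indeed, the free product of all finitely generated recursive presentations embeds, by explicit words, into one recursively presented group with two generators, and it suffices to apply the theorem to that group.

Let $C$ be generated by $P$, a unitary representation of $\Psi$ which commutes with $P$, and a unitary $T$ with
\[
T \bar u T^\ast = \bar u u \qquad (u \in \mathcal{U}).
\]
This is a finite presentation. In $C$ we have $1 = T \rho_j(\bar u) T^\ast = \rho_j(\bar u) \rho_j(u) = \rho_j(u)$. By Step 1 the $a_i$ satisfy all equations $f_j = 0$, so we obtain a map $B \to C$.

Also by Step 1, $\bar u \mapsto u$ defines a homomorphism $\varphi$ from $\Phi$ to the unitary group of $\OO_2 \otimes B$. On the Hilbert module $\ell^2(\Psi) \otimes (\OO_2 \otimes B)$ let $\Psi$ act by left translation and $P$ by left multiplication. Fix representatives $c$ of the cosets $\Phi c \subset \Psi$, and put $T(\delta_{gc} \otimes b) = \delta_{gc} \otimes \varphi(g) b$ for $g \in \Phi$. This is a representation of $C$. Compress to $\delta_1 \otimes 1$ and apply a state to the factor $\OO_2$. The result is a unital completely positive left inverse of $B \to C$.
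\end{proof}

\subsection{Proof of Theorem \ref{main_E}}

\begin{proof}
Take $B \subset C_1$ from Lemma \ref{rec_first} and put $B_1 = (C_1 \otimes \OO_2) *_B (C_1 \otimes \OO_2)$. To amalgamate, it suffices to identify the two copies of each generator of $B$. So $B_1$ is of finite type. Take $B_1 \subset C_2$ from Lemma \ref{rec_second} and put $B_2 = (C_2 \otimes \OO_2) *_{B_1} (C_2 \otimes \OO_2)$. This algebra is finitely presented, because $B_1$ has finitely many generators. By Lemma \ref{amal_suspend}, $B_2$ is $KK$-equivalent to $S^2 B$ and hence to $B$. Now apply Theorem \ref{main_ideal} to $B_2$ and use Bott periodicity.
\end{proof}

\subsection{Proof of Theorem \ref{main_K}(2)}

\begin{proof}
A finitely presented $C^\ast$-algebra has a computably enumerable presentation in the sense of computable analysis \cite[Theorem 3.3]{Fox}. The $K$-groups of such an algebra are recursively presented \cite[Main Theorems 1 and 2]{EGMM1}. So are their quotients by finitely generated subgroups. Hence the defect groups are recursively presented, and so are the $K$-groups of every hypergraph $C^\ast$-algebra.

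Conversely, let $\GG_0$ and $\GG_1$ be given. By Theorem \ref{main_E} it suffices to construct a recursively presented $B$ with $K_i(B) \cong \GG_i$. Indeed, the omitted projection $p_x$ is an integer combination of the others, so the defect groups of the resulting undirected hypergraph are $K_0(B)$ and $K_1(B)$. Its $K$-theory is $(\GG_0 \oplus \Z^{N-1}, \GG_1)$. Taking a direct sum, we may assume that only one of the two groups, say $\GG = \GG_i$, is nonzero. Put $q = 4 + i$.

Truncating the presentation writes $\GG$ as the inductive limit of a computable sequence of finitely presented abelian groups $\GG^{(j)}$. Let $\Omega_j$ be a triangulated finite wedge of spheres $S^q$ and Moore spaces $S^{q-1} \cup_l e^q$ whose reduced cohomology is $\GG^{(j)}$, concentrated in degree $q$. Its reduced $K$-theory is naturally $\GG^{(j)}$ in degree $i$, and zero in the other degree.

The homomorphism $\GG^{(j)} \to \GG^{(j+1)}$ is induced by a continuous map $\Omega_{j+1} \to \Omega_j$. To see this, lift it to the cellular cochain complexes, which are free resolutions, and realize the dual chain map cell by cell using the Hurewicz theorem. After subdividing $\Omega_{j+1}$ we may take the map to be simplicial. Simplicial cohomology is computable, so these subdivisions and maps can be found one after the other by a search.

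Let $\Omega$ be the inverse limit. Then $C(\Omega)$ is recursively presented by the barycentric coordinates $h_v$ of all $\Omega_j$, with the following relations. The $h_v$ are commuting self-adjoint elements with $\|2h_v - 1\| \leq 1$. For each $j$ they add up to $1$, and their product over any set of vertices which is not a simplex is zero. Finally, $h_v = \sum_{w \mapsto v} h_w$, where $w$ runs over the vertices of the next complex.

By continuity, the reduced $K$-theory of $\Omega$ is $\GG$ in degree $i$ and zero in the other degree. By Theorem \ref{amal_thm}(1), this is the $K$-theory of the recursively presented algebra $B = C(\Omega) *_\C \OO_2$.
\end{proof}

\section{Examples}
\label{exa_sec}

We begin with a class of hypergraphs without defect. The other three examples prove Corollary \ref{main_cor}.

\begin{example}
Assume that any two sources in $\Ha\Gamma$ are equal or disjoint. Then each $G_\pi$ is complete bipartite, and $C^\ast(G_\pi) = \C^{s(\pi)} *_\C \C^\pi$. By Lemma \ref{diag_forest} the defect groups vanish, so the $K$-groups are $\coker \partial$ and $\ker \partial$. This covers graphs and ultragraphs. For a graph, the blocks correspond to the vertices which are not sinks, and $\partial(v) = v - \sum_{s(e) = v} r(e)$ is the usual matrix.
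\end{example}

\begin{example}
By Theorem \ref{main_K}, there are finite bipartite graphs $G$ for which $K_1(C^\ast(G))$ is $\Q$, or $\Q/\Z$, or the direct sum of the groups $\Z/p$ over the primes $p$ outside any given recursively enumerable set.

For a recursively enumerable set $W \subset \N$, let $\GG_W$ be the abelian group with generators $g_j$, $j \in \N$, and relations $g_j = 0$ for $j \in W$. From an index of $W$ one can construct $G$ with $K_1(C^\ast(G)) \cong \GG_W$. This group vanishes if, and only if, $W = \N$, and that condition is $\Pi^0_2$-complete. This proves Corollary \ref{main_cor}(1).
\end{example}

\begin{example}
Apply Theorem \ref{main_ideal} to $A = \OO_2$. Every tracial state of $C^\ast(G)$ vanishes on the nonzero ideal $C_0(\R^{2k}) \otimes M_d(\OO_2)$. This proves Corollary \ref{main_cor}(2).
\end{example}

\begin{example}
Apply Theorem \ref{main_ideal} to $A = C^\ast(\Phi)$ for the finitely presented Kazhdan group $\Phi = \mathrm{SL}_3(\Z)$. If an algebra $P$ is $KK$-equivalent to a nuclear one, then $K_0(P \otimes_{\max} D) \to K_0(P \otimes_{\min} D)$ is bijective for every $D$, see \cite{Ska}. We show that this fails for $P = C^\ast(G)$, using an argument that goes back to \cite{Was, HLS}.

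Let $\pi_l : \Phi \to U(d_l)$, $l \in \N$, be pairwise inequivalent irreducible representations. Let $D_1 \subset \prod_l M_{d_l}$ be generated by the unitaries $\pi(g) = (\pi_l(g))_l$ and the ideal $D_0 = \bigoplus_l M_{d_l}$, and put $D = D_1/D_0$. Let $p \in A \otimes_{\max} D_1$ be the image of the Kazhdan projection under $g \mapsto g \otimes \pi(g)$. The tensor product of $\bar\pi_l$ with the $l$-th coordinate map sends $p$ to a projection of rank one, for every $l$. On the other hand, each class from $K_0(A \otimes D_0)$ is sent to zero for almost all $l$. Since the maximal tensor product is exact, the image of $[p]$ in $K_0(A \otimes_{\max} D)$ is nonzero.

Each finite-dimensional irreducible representation of $\Phi$ has a central Kazhdan projection in $A$, see \cite[Section 17.2]{BO}. This projection vanishes under almost all $\pi_l$, and hence in $D$. So a representation of $\Phi$ which comes from $D$ has no nonzero finite-dimensional subrepresentation. Its tensor product with any other representation therefore has no nonzero invariant vector. Thus the image of $p$ in $A \otimes_{\min} D$ is zero.

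By Bott periodicity we obtain a nonzero class in $K_0(J \otimes_{\max} D)$ which vanishes in $K_0(J \otimes_{\min} D)$. The inclusion $J \to C^\ast(G)$ has a left inverse in $E$-theory, and the maximal tensor product with $D$ acts on $E$-theory \cite{GHT}. So the class remains nonzero in $K_0(C^\ast(G) \otimes_{\max} D)$, while it vanishes in $K_0(C^\ast(G) \otimes_{\min} D)$. This proves Corollary \ref{main_cor}(3).
\end{example}

\section{Problems}
\label{pro_sec}

We close with three questions which our methods leave open.

\begin{problem}
We have proved Theorems \ref{main_ideal} and \ref{main_E} in $E$-theory only. The obstacle to a proof in $KK$-theory is Proposition \ref{alg_leaves}, where the subalgebra $D$ need not be the range of a conditional expectation. Is the map $J \oplus \C^{N-1} \to C^\ast(G)$ a $KK$-equivalence?
\end{problem}

\begin{problem}
The bipartite graphs constructed here have large degrees. Are the defect groups computable for hypergraphs whose incidence graphs have bounded degree, or are planar? What is the smallest hypergraph whose defect groups are not finitely generated?
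\end{problem}

\begin{problem}
Although their $K$-theory cannot be computed, bipartite graph $C^\ast$-algebras are classified by their irreducible representations of dimension at most two \cite{Sch1}. Is isomorphism, or Morita equivalence, decidable for the $C^\ast$-algebras of arbitrary finite hypergraphs?
\end{problem}

\end{document}
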